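\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\s}{\mathbf{s}}
\newcommand{\Es}{\mathcal{E}_{\s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\glh}{\widehat{\mathfrak{gl}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lb}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sU}{\mathsf U}
\newcommand{\sD}{\mathsf D}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[MacMahon modules with boundaries and prohibited boxes]{MacMahon modules of quantum toroidal superalgebras with arbitrary boundaries and prohibited boxes}
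\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct MacMahon modules of the quantum toroidal superalgebra of type $\gl_{m|n}$, the case $m=n$ included, with boundary conditions given by $m+n+2$ arbitrary partitions. At every level we find all submodules and the characters of all irreducible subquotients. This answers a question of Bezerra and Mukhin. For $m\neq n$, $m+n\geq4$, we also prove their conjecture that the Fock modules are irreducible over the horizontal $U_q\glh_{m|n}$ in every parity.
\end{abstract}

\maketitle

\section{Introduction}
A MacMahon module is a representation of a quantum toroidal algebra in which the Cartan currents have simple spectrum and the other currents add and remove boxes of a plane partition. The characters of such modules are partition functions of melting crystals \cite{ORV}, \cite{LY}, and their quotients at special levels are related to $W$-algebras \cite{BFM}.

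Bezerra and Mukhin \cite{BM3} constructed Fock and MacMahon modules for the quantum toroidal superalgebra $\Es$ of type $\gl_{m|n}$, $m\neq n$, with parity $\s$. Their MacMahon modules have bases of plane $\s$-partitions with two restrictions on the boundary: the two horizontal boundaries coincide, and the vertical boundary involves only one of the two parities. They computed the character for the empty boundary at generic level, and asked for the characters in the presence of boundaries and prohibited boxes. They also predicted that all their Fock modules are irreducible over the horizontal $U_q\glh_{m|n}$, and treated certain highest weights in the standard parity.

In this paper, we prove the following.
\begin{enumerate}
\item MacMahon modules exist for $m=n$ as well, and both restrictions on the boundary can be removed (Theorem \ref{thm module}). The boundary then depends on $m+n+2$ partitions instead of $m+1$ or $n+1$. The one condition that remains, colorlessness, is forced by regularity of the Cartan currents.
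\item At every level the module is either irreducible, or its submodules form an explicit infinite chain (Theorem \ref{thm sub}).
\item One formula gives the characters of all irreducible subquotients of the reducible modules, for all boundaries and all positions of the prohibited box (Theorem \ref{thm char}). It is the constant term of an explicit product. If the prohibited box lies in the first row or column of its slice, it reduces to a finite determinant.
\item All Fock modules of \cite{BM3} are irreducible over the horizontal $U_q\glh_{m|n}$ (Theorem \ref{thm Fock}). Here $m\ne n$ and $m+n\geq4$, which is the range where \cite{BM2} constructs the Miki automorphism defining this subalgebra. No classical limit is used, so $q$ need not be transcendental.
\end{enumerate}

Instead of taking limits of tensor products, we cut a plane $\s$-partition into diagonal slices. Deleting an infinite row or column reverses one interlacing condition between the slices. Thus all boundary conditions can be handled at once, by one height function.

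Several ingredients are known. For $n=0$, modules with three boundaries and with prohibited boxes are in \cite{FJMM}; explicit actions on wider classes of modules in the even case are in \cite{JM}, \cite{FM}. Reading the addable and removable boxes off the poles of the Cartan currents is the principle behind the crystal representations of quiver algebras \cite{LY}, \cite{GLY}, \cite{NW}. Those papers include $m=n$ and consider general subcrystals for shifted algebras. Our reduction of the Serre relations to rational identities is a form of the shuffle algebra argument, cf.\ \cite{Ne}. Interlacing sequences with reversed steps, and their unrestricted generating function, appear in \cite{Na}, following \cite{ORV}. The closest result to Theorem \ref{thm char} is \cite{BFM}, which counts ordinary uncolored plane partitions with three boundaries and a pit lying outside of them. We use the inner product on hook Schur functions from \cite{B}. Theorem \ref{thm Fock} is a quantum counterpart of the irreducibility theorem of \cite{KW}, and relies on the bosonization of \cite{KSU}, \cite{BM1}.

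Section \ref{sec alg} contains the definition of $\Es$, and Section \ref{sec part} the combinatorics. The modules are constructed in Section \ref{sec mod} and their characters are computed in Section \ref{sec char}. Section \ref{sec Fock} deals with the Fock modules.

\section{Quantum toroidal superalgebras}\label{sec alg}
\subsection{Parities and parameters}
Let $m,n\geq0$ and $N=m+n\geq3$; for $m=n=1$ see Remark \ref{rem 11}. Let $\s=(s_t)_{t\in\Z}$ be an $N$-periodic sequence with $m$ entries $1$ and $n$ entries $-1$ in each period. Elements $i\in\Z/N\Z$ are called \emph{colors}. Set
\[
|i|=(1-s_is_{i+1})/2,\qquad A_{ij}=(s_i+s_{i+1})\delta_{i,j}-s_i\delta_{i,j+1}-s_j\delta_{i+1,j}.
\]
Fix $q\in\C^\times$ and an $N$-periodic sequence $d_t\in\C^\times$. Put $D_0=1$, $D_t=d_tD_{t-1}$ for $t\in\Z$, and $D=D_N$. We always assume that $D^aq^b=1$ with $a,b\in\Z$ implies $a=b=0$.

Let $d_{i,i-1}=d_i$, $d_{i-1,i}=d_i^{-1}$, $d_{ii}=1$. Define $g_{ij}=g_{ij}^+/g_{ij}^-$, where $g^\pm_{ij}=1$ if $A_{ij}=0$, and otherwise
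\[
g^+_{ij}(z,w)=d_{ij}q^{-A_{ij}}z-w,\qquad g^-_{ij}(z,w)=d_{ij}z-q^{-A_{ij}}w.
\]
Then $g_{ij}(z,w)g_{ji}(w,z)=1$ and $g_{ii}(z,z)=-(-1)^{|i|}$.

\subsection{Definition of $\Es$}
The superalgebra $\Es$ is generated by the coefficients of currents $E_i(z)$, $F_i(z)$ of parity $|i|$, and of mutually commuting even series $K_i^\pm(z)$ in $z^{\mp1}$ with constant terms $K_i^{\pm1}$. With $g^\pm=g^\pm_{ij}(z,w)$ and $\delta(z)=\sum_{k\in\Z}z^k$, the relations are
\begin{gather}
g^+K_i^\pm(z)E_j(w)=g^-E_j(w)K_i^\pm(z),\qquad g^-K_i^\pm(z)F_j(w)=g^+F_j(w)K_i^\pm(z),\label{KE}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(w/z)\big(K_i^+(z)-K_i^-(z)\big),\label{EF}\\
\begin{aligned}
g^+E_i(z)E_j(w)&=(-1)^{|i||j|}g^-E_j(w)E_i(z),\\
g^-F_i(z)F_j(w)&=(-1)^{|i||j|}g^+F_j(w)F_i(z),
\end{aligned}\label{EE}
\end{gather}
and the Serre relations below, together with their copies for $E$. If $X,Y$ are products of currents of colors $(i_a)$, $(j_b)$, we write $\lb{X,Y}=XY-(-1)^{|X||Y|}q^{\sum A_{i_aj_b}}YX$.
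\begin{align}
&\Sym_{z}\lb{F_i(z_1),\lb{F_i(z_2),F_{i\pm1}(w)}}=0&&(|i|=0),\label{S3}\\
&\Sym_{z}\lb{F_i(z_1),\lb{F_{i+1}(w_1),\lb{F_i(z_2),F_{i-1}(w_2)}}}=0&&(|i|=1,\ mn\ne2).\label{S4}
\end{align}
If $mn=2$ and $|i|=0$, then
\begin{multline}\label{S5}
\Sym_z\Sym_w\lb{F_{i-1}(z_1),\lb{F_{i+1}(w_1),\lb{F_{i-1}(z_2),\lb{F_{i+1}(w_2),F_i(y)}}}}\\
=\Sym_z\Sym_w\lb{F_{i+1}(w_1),\lb{F_{i-1}(z_1),\lb{F_{i+1}(w_2),\lb{F_{i-1}(z_2),F_i(y)}}}}.
\end{multline}

Rescaling the arguments of the currents shows that $\Es$ depends on the $d_t$ only through $D$. For $m\neq n$ and $d_t=d^{s_t}$ we get the algebra and the genericity assumption of \cite{BM3}. For $m=n$ that choice would give $D=1$, so we keep $D$ free.

A module is \emph{tame} if it has a basis of joint eigenvectors of the $K_i^\pm(z)$ with distinct joint eigenvalues. It is a \emph{highest weight module} if it is generated by an eigenvector killed by all $E_i(z)$. By its \emph{level} we mean the value $K$ of the central element $K_0\cdots K_{N-1}$.

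\subsection{Serre relations as rational identities}
Given colors $i_1,\dots,i_r$, let $\mc T^\pm$ be the algebra over $\C(z_1,\dots,z_r)$ with generators $X_1,\dots,X_r$ and relations
\[
X_aX_b=(-1)^{|i_a||i_b|}g_{i_ai_b}(z_a,z_b)^{\pm1}X_bX_a\qquad(a\neq b).
\]

\begin{lem}\label{lem torus}
Relations \eqref{EE}--\eqref{S5} for $F$ (resp.\ $E$) hold in $\mc T^+$ (resp.\ $\mc T^-$) when each current is replaced by the corresponding generator.
\end{lem}
\begin{proof}
This is clear for \eqref{EE}. Inverting all variables and all $d_t$ inverts $g_{ij}$, so we check the Serre relations in $\mc T^+$ only. If $Y$ is a product of generators $X_b$, $b\in B$, then
\[
\lb{X_a,Y}=\Big(1-\prod_{b\in B}\frac{q^{A_{i_ai_b}}d_{i_ai_b}z_a-z_b}{q^{-A_{i_ai_b}}d_{i_ai_b}z_a-z_b}\Big)X_aY.
\]
Rescale the variables so that $d_{i,i\pm1}=1$. Put $Q=q^{s_i}$, $\epsilon=Q-Q^{-1}$, $[2]=Q+Q^{-1}$. Denote by $X_k,Y_k,Z$ the generators attached to $z_k,w_k,y$. The brackets in \eqref{S3} and \eqref{S4} equal
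\[
\frac{\epsilon^2z_1z_2([2]w-z_1-z_2)}{(Qz_1-w)(Qz_2-w)}\cdot\frac{X_1X_2Y}{Q^{-2}z_1-z_2},\qquad
\frac{\pm\epsilon^3z_1z_2w_1(w_2-w_1)}{\prod_{k}(Q^{-1}z_k-w_1)(Qz_k-w_2)}\cdot X_1X_2Y_1Y_2.
\]
In each case the first factor is symmetric and the second is skew-symmetric under $(z_1,X_1)\leftrightarrow(z_2,X_2)$.

For \eqref{S5}, put $\tau=d_{i-1,i+1}$ and $p_{kl}=Q^{-1}\tau z_k-w_l$. The bracket on the left is $X_1X_2Y_1Y_2Z$ times
\[
\frac{\epsilon w_2}{Qw_2-y}\cdot\frac{\epsilon z_2(\tau y-w_2)}{(Qz_2-y)p_{22}}\cdot\frac{\epsilon w_1(y-\tau z_2)}{(Qw_1-y)p_{21}}\cdot
\frac{\epsilon z_1\big(w_1w_2-\tau^2z_1^2+\tau y([2]\tau z_1-w_1-w_2)\big)}{(Qz_1-y)p_{11}p_{12}},
\]
where the third factor includes the exchange of $Y_1$ and $X_2$. Since $X_1X_2=-X_2X_1$ and $Y_1Y_2=-Y_2Y_1$, the sum over both symmetric groups is
\[
\frac{\epsilon^4z_1z_2w_1w_2(z_1-z_2)(w_1-w_2)P}{\prod_k(Qz_k-y)(Qw_k-y)}\cdot\frac{\tau^2X_1X_2Y_1Y_2Z}{\prod_{k,l}p_{kl}},
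\]
with $P=\tau z_1z_2+\tau^{-1}w_1w_2-y(z_1+z_2+w_1+w_2)+[2]y^2$. Both factors are invariant under $z\leftrightarrow w$, $X\leftrightarrow Y$, $\tau\mapsto\tau^{-1}$, and this substitution exchanges the two sides of \eqref{S5}.
\end{proof}

\section{Plane $\s$-partitions with boundaries}\label{sec part}
\subsection{States}
A Young diagram consists of boxes $(a,b)$, $a,b\geq1$, with $a$ the row and $b$ the column. Write $\lambda\succ_t\mu$ if $\lambda\supset\mu$ and $\lambda\setminus\mu$ has at most one box in each column (if $s_t=1$) or in each row (if $s_t=-1$).

Let $\Delta\subset\Z$ be finite. Start from the signs $\sigma_t=1$ for $t\leq0$, $\sigma_t=-1$ for $t>0$, and reverse $\sigma_t$ for $t\in\Delta$. Put $\rho_i=\sum_{t\in\Delta,\,t\equiv i}\sigma_t$. We call $\Delta$ \emph{colorless} if all $\rho_i$ vanish. This says that in each residue class $\Delta$ has equally many positive and non-positive elements. Reading them as Frobenius coordinates identifies colorless sets with $N$-tuples of partitions.

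Fix a colorless $\Delta$ and two arbitrary partitions $\alpha,\beta$. A \emph{state} is a sequence of partitions $\nu=(\nu^t)_{t\in\Z}$ such that $\nu^t=\beta$ for $t\ll0$, $\nu^t=\alpha$ for $t\gg0$, and
\begin{equation}\label{inter}
\nu^t\succ_t\nu^{t-1}\quad(\sigma_t=1),\qquad \nu^{t-1}\succ_t\nu^t\quad(\sigma_t=-1).
\end{equation}
The boxes of the \emph{slice} $\nu^t$ have color $t\bmod N$.

\begin{rem}
An infinite plane $\s$-partition is a sequence of possibly infinite Young diagrams, finite for $|t|\gg0$, satisfying \eqref{inter} with $\Delta=\emptyset$. It stabilizes at both ends. At step $t$ at most one infinite row (if $s_t=1$) or column (if $s_t=-1$) appears or disappears. Let $\Delta$ be the set of steps where this happens. Deleting the infinite rows and columns reverses the interlacing exactly at these steps. So $(\Delta,\alpha,\beta)$ is the general boundary condition, and we require only that it be colorless.

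For $s_0=-1$, the box $(i,j,k)$ of \cite{BM3} is the box $(\min(i,j)+1,k+1)$ of the slice $i-j$, before the deletion. The boundaries of \cite{BM3} are those with $\alpha=\beta$ and $s_t=-s_0$ for all $t\in\Delta$. Other colors of the corner box are obtained by shifting $\s$.
\end{rem}

\subsection{Height functions}
A \emph{site} is a pair $\xi=(t,h)\in\Z^2$ with $h\equiv t\pmod 2$. Its color is $t\bmod N$. Draw arrows of length $1$,
\[
(t-1,h)\to(t,h+s_t),\qquad (t,h)\to(t-1,h+s_t),
\]
and, if $s_t=s_{t+1}$, arrows $(t,h)\to(t,h-2s_t)$ of length $2$. The arrows of length $1$ tile the plane by rhombi with vertices $(t,h)$, $(t\pm1,h+1)$, $(t,h+2)$. If the color of $t$ is even, an arrow of length $2$ cuts such a rhombus into two triangles. Every face is an oriented cycle of length $4$.

Define integers $h_t,e_t$ by
\[
h_0=\sum_{t\in\Delta}s_t,\quad h_t=h_{t-1}-\sigma_ts_t,\qquad e_0=0,\quad e_t=e_{t-1}-\sigma_t.
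\]
The box $(a,b)$ of slice $t$ \emph{lies over} the site $(t,h_t+2(a-b))$ at \emph{height} $e_t+2(a+b)$. For a partition $\lambda$, let $\omega_\lambda(j)=|j|+2\#\{(a,b)\in\lambda\mid a-b=j\}$. The functions $\omega_\lambda$ are exactly the functions on $\Z$ with steps $\pm1$ that equal $|j|$ for $|j|\gg0$. Set
\[
H_\nu(t,h_t+2j)=e_t+2\omega_{\nu^t}(j).
\]
A box over $\xi$ belongs to $\nu$ if and only if its height is at most $H_\nu(\xi)$.

\begin{lem}\label{lem height}
Along an arrow of length $l$, the increment of $H_\nu$ is $l$ or $l-4$. Call the arrow \emph{marked} in the second case. Every face has exactly one marked arrow.

Suppose that $H$ differs from $H_\nu$ by multiples of $4$ at finitely many sites. Then $H$ is the height function of a state if and only if its increment along each arrow is at most the length.
\end{lem}
\begin{proof}
The condition $\lambda\succ_t\mu$ is equivalent to $\omega_\mu(j)\leq\omega_\lambda(j)$ and $\omega_\lambda(j+s_t)\leq\omega_\mu(j)+1$ for all $j$. Let $\lambda$ be the one of the slices $t-1,t$ which \eqref{inter} requires to be larger, and $\mu$ the other one. The arrows between them have increments
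\[
1+2\big(\omega_\mu(j)-\omega_\lambda(j)\big),\qquad 1+2\big(\omega_\lambda(j+s_t)-\omega_\mu(j)-1\big).
\]
Both are $1$ modulo $4$, and they are at most $1$ for all $j$ exactly when $\lambda\succ_t\mu$. Arrows of length $2$ have increments $\pm2$. The increments around a face add up to $0$ and the lengths to $4$, which gives the first part.

There are paths of length $2$ from $(t,h)$ to both $(t,h\pm2)$. Hence the inequalities for $H$ force $H(t,h+2)-H(t,h)=\pm2$. So $H$ comes from a sequence of partitions, and the computation above applies.
\end{proof}

Consequently, a box can be added over $\xi$ if and only if all arrows entering $\xi$ are marked. It can be removed if and only if all arrows leaving $\xi$ are marked. We call such sites \emph{concave} and \emph{convex}, and denote the new states by $\nu\pm\xi$. Arrows leaving a concave site are unmarked, so two concave sites are never joined by an arrow.

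\begin{lem}\label{lem lattice}
States are closed under union and intersection. There is a smallest state $\nu_{\min}$, and any given box belongs to some state. If $\nu\subset\nu'$ are states, then $\nu'$ is obtained from $\nu$ by adding one box at a time within the set of states.
\end{lem}
\begin{proof}
Maxima and minima preserve the inequalities of Lemma \ref{lem height}. For any $\lambda\supset\alpha\cup\beta$, we can grow $\beta$ to $\lambda$ box by box far to the left, and shrink $\lambda$ to $\alpha$ far to the right. This gives states containing any given box. To the left of $\Delta\cup\{0\}$ all slices contain $\beta$, and to the right they contain $\alpha$. So a state contains only finitely many states, and $\nu_{\min}$ exists.

If $\nu\subsetneq\nu'$, choose $\xi$ with $H_{\nu'}(\xi)>H_\nu(\xi)$ and $H_{\nu'}(\xi)$ maximal. The head of an arrow leaving $\xi$ and unmarked in $\nu'$ would contradict maximality. Thus $\xi$ is convex in $\nu'$, and we conclude by induction.
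\end{proof}

Define
\begin{equation}\label{pi}
\pi_\nu(\xi)=\frac14\Big(\sum_{\eta\to\xi}H_\nu(\eta)-\sum_{\xi\to\eta}H_\nu(\eta)\Big).
\end{equation}

\begin{lem}\label{lem pi}
The integer $\pi_\nu(\xi)$ is at most $1$, with equality exactly at concave and convex sites. The function $\pi_\nu$ has finite support and determines $\nu$. With $V_t=\sum_{(a,b)\in\nu^t}y^{h_t+2(a-b)}$ and $\{k\}=y^k-y^{-k}$, we have
\begin{equation}\label{Pt}
\sum_h\pi_\nu(t,h)y^h=\frac{\sigma_t-\sigma_{t+1}}2\,y^{h_t}+\{s_t\}V_{t-1}+\{s_{t+1}\}V_{t+1}-\{s_t+s_{t+1}\}V_t.
\end{equation}
\end{lem}
\begin{proof}
There are $2r$ arrows at $\xi$, where $r=2$ or $3$, and their total length is $4(r-1)$. If $k$ of them are marked, then $\pi_\nu(\xi)=k-r+1$. Around $\xi$ the arrows alternate between entering and leaving, and consecutive ones share a face. Hence $k\leq r$, with equality exactly when all entering or all leaving arrows are marked.

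The last three terms of \eqref{Pt} are the contributions of the boxes. It remains to evaluate \eqref{pi} on $e_t+|h-h_t|$. Write $x=h-h_t$, and $s,s',\sigma,\sigma'$ for $s_t,s_{t+1},\sigma_t,\sigma_{t+1}$. The difference of sums in \eqref{pi} is
\[
|x-s-\sigma s|-|x+s-\sigma s|+|x-s'+\sigma's'|-|x+s'+\sigma's'|+|x+s+s'|-|x-s-s'|.
\]
This is $0$ for $|x|\geq2$ and $2(\sigma-\sigma')$ for $x=0$, which proves \eqref{Pt}.

For $|t|\gg0$ we have $\sigma=\sigma'$, $V_{t-1}=y^{\sigma s}V_t$, $V_{t+1}=y^{-\sigma s'}V_t$, and \eqref{Pt} vanishes. Finally, if $t$ is the last slice in which two states differ, then \eqref{Pt} for $t+1$ distinguishes them.
\end{proof}

\section{MacMahon modules}\label{sec mod}
\subsection{The eigenvalues}
Fix $u,K\in\C^\times$ and put $v=K^{-2}u$. The \emph{content} of a site is $c(t,h)=uD_t^{-1}q^h$. By genericity, a site is determined by its color and content. For sites $\xi,\eta$ of colors $i,j$, the definitions give
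\begin{equation}\label{zeros}
g_{ij}^+(c(\xi),c(\eta))=0\iff\xi\to\eta,\qquad g_{ij}^-(c(\xi),c(\eta))=0\iff\eta\to\xi,
\end{equation}
and this accounts for all zeros and poles of $g_{ij}(z,c(\eta))$.

Let $c_t=c(t,h_t)$. Since $\Delta$ is colorless,
\[
\prod_tc_t^{(\sigma_t-\sigma_{t+1})/2}=c_0\prod_{t\in\Delta}(c_t/c_{t-1})^{\sigma_t}=uq^{h_0}\prod_{t\in\Delta}d_t^{-\sigma_t}q^{-s_t}=u.
\]
So we can choose $\kappa_i$ with $\kappa_i^2=v^{-\delta_{i,0}}\prod_{t\equiv i}c_t^{(\sigma_t-\sigma_{t+1})/2}$ and $\prod_i\kappa_i=K$. For $\Delta=\emptyset$ we take $\kappa_i=K^{\delta_{i,0}}$. For a state $\nu$, put $n_t=|\nu^{t-1}|-|\nu^t|$, $k_i=\sum_{t\equiv i}n_t$, and
\begin{equation}\label{phi}
\phi_i^\nu(z)=\kappa_i\,q^{s_ik_i-s_{i+1}k_{i+1}}(1-v/z)^{\delta_{i,0}}\prod_{\xi\text{ of color }i}\big(1-c(\xi)/z\big)^{-\pi_\nu(\xi)}.
\end{equation}

By \eqref{Pt} at $y=1$, the order of $\phi_i^\nu$ at $z=0$ is $\rho_i-\rho_{i+1}=0$. (For any infinite plane $\s$-partition $\sum_i\rho_i=0$, so colorlessness is also necessary for this.) The derivative of \eqref{Pt} at $y=1$ is $\frac12(\sigma_t-\sigma_{t+1})h_t+2s_tn_t-2s_{t+1}n_{t+1}$, which gives $\phi_i^\nu(0)\phi_i^\nu(\infty)=1$. Comparing zeros, poles and values at infinity, we get
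\begin{equation}\label{phi step}
\phi_i^{\nu+\eta}(z)=g_{ij}(z,c(\eta))\,\phi_i^\nu(z)\qquad(\eta\text{ concave of color }j).
\end{equation}

\subsection{The action}
For sites $\xi,\eta$ of colors $i,j$ not joined by an arrow, let
\[
g(\xi,\eta)=g_{ij}(c(\xi),c(\eta))\in\C^\times,\qquad G(\xi,\eta)=(-1)^{|i||j|}g(\xi,\eta).
\]
Fix a total order on all boxes which refines the order by height. For $\xi$ concave in $\nu$, let $f(\nu,\xi)=\prod G(\xi,\eta)$. Here the product is over the boxes of $\nu\setminus\nu_{\min}$ that come after the box being added, and $\eta$ is the site of such a box. The new box has height $H_\nu(\xi)+4$, while the boxes of $\nu$ over the neighbors of $\xi$ have height at most $H_\nu(\xi)+3$. Hence $f(\nu,\xi)$ is defined and non-zero. For a concave or convex site $\xi$ of color $i$, let
\[
R(\nu,\xi)=(q-q^{-1})^{-1}\big[(1-c(\xi)/z)\,\phi_i^\nu(z)\big]_{z=c(\xi)}.
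\]

Let $\mc M=\mc M^{\Delta,\alpha,\beta}(K;u)$ be the space with basis $\ket\nu$ labeled by the states. The parity of $\ket\nu$ is the number of boxes of odd color in $\nu\setminus\nu_{\min}$, modulo $2$. Let $K_i^\pm(z)$ act on $\ket\nu$ by the expansion of $\phi_i^\nu(z)$ in $z^{\mp1}$. With sums over sites of color $i$, set
\begin{align*}
F_i(z)\ket\nu&=\sum_{\xi\text{ concave}}f(\nu,\xi)\,\delta(c(\xi)/z)\ket{\nu+\xi},\\
E_i(z)\ket\nu&=\sum_{\xi\text{ convex}}e(\nu-\xi,\xi)\,\delta(c(\xi)/z)\ket{\nu-\xi},\qquad e=R/f.
\end{align*}
The sums are finite by Lemma \ref{lem pi}.

\begin{thm}\label{thm module}
For all colorless $\Delta$, all partitions $\alpha,\beta$ and all $u,K\in\C^\times$, the space $\mc M$ is a tame highest weight $\Es$-module of level $K$ with highest weight vector $\ket{\nu_{\min}}$.
\end{thm}
\begin{proof}
Relations \eqref{KE} follow from \eqref{phi step}. Let $\xi\neq\eta$ be concave in $\nu$, of colors $i,j$. By the definition of $f$ and by \eqref{phi step},
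\[
\frac{f(\nu+\eta,\xi)}{f(\nu,\xi)}=G(\xi,\eta)\frac{f(\nu+\xi,\eta)}{f(\nu,\eta)},\qquad R(\nu+\eta,\xi)=g(\xi,\eta)R(\nu,\xi).
\]
Therefore
\begin{align}
f(\nu+\eta,\xi)f(\nu,\eta)&=G(\xi,\eta)\,f(\nu+\xi,\eta)f(\nu,\xi),\label{ff}\\
e(\nu,\xi)e(\nu+\xi,\eta)&=G(\xi,\eta)^{-1}e(\nu,\eta)e(\nu+\eta,\xi),\label{ee}\\
e(\nu+\eta,\xi)f(\nu+\xi,\eta)&=(-1)^{|i||j|}f(\nu,\eta)e(\nu,\xi).\label{ef}
\end{align}

By Lemma \ref{lem lattice}, an off-diagonal entry of $[E_i(z),F_j(w)]$ connects states of the form $\nu+\xi$ and $\nu+\eta$. It vanishes by \eqref{ef}. For convex $\xi$, \eqref{phi step} gives $R(\nu,\xi)=-(-1)^{|i|}R(\nu-\xi,\xi)$. So the diagonal entry at $\nu$ is $\delta_{ij}\sum R(\nu,\xi)\delta(c(\xi)/z)\delta(c(\xi)/w)$, summed over the concave and convex sites of color $i$. By Lemma \ref{lem pi}, all poles of $\phi_i^\nu$ are simple and occur among these $c(\xi)$. The partial fraction expansion of $\phi_i^\nu$ now gives \eqref{EF}.

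Take one of the relations \eqref{EE}--\eqref{S5} for currents $F_{i_1}(z_1),\dots,F_{i_r}(z_r)$. Apply it to $\ket\nu$ and collect the terms containing a given product $\prod_a\delta(c(\xi_a)/z_a)$. They all lead to one state $\nu'$. The sites $\xi_a$ are distinct: adding two boxes to one diagonal of a slice takes at least four boxes in that slice, and no color occurs more than twice. Let $\Xi=\{\xi_1,\dots,\xi_r\}$. By Lemma \ref{lem height}, if an arrow unmarked in $\nu$ has its head in $\Xi$, then its tail is in $\Xi$.

We claim that no arrow with tail in $\Xi$ is marked in $\nu$. Otherwise, going backwards along the two faces that contain this arrow, we find all their vertices in $\Xi$. Two adjacent rhombi have six vertices, but $r\leq5$. If one of the faces is a triangle, then $r\geq4$ and an even color is repeated. This does not happen in \eqref{S4} or \eqref{S5}, so the claim holds.

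It follows that the boxes can be added in a given order if and only if, for every arrow inside $\Xi$, the tail comes before the head. Call such orders allowed. Any two allowed orders are connected by transpositions of consecutive sites not joined by an arrow. Renumber so that the word $X_1\cdots X_r$, read from right to left, is allowed. For a permutation $w$, write
\[
X_{w(1)}\cdots X_{w(r)}=G_w\,X_1\cdots X_r\quad\text{in }\mc T^+.
\]
By \eqref{zeros}, $G_w$ is regular at the point $z_a=c(\xi_a)$, and vanishes there if $w$ is not allowed. If $w$ is allowed, then by \eqref{ff} its value is the ratio of the matrix coefficients of the two words. So the collected terms cancel, by Lemma \ref{lem torus} evaluated at this point. The same argument with \eqref{ee}, $\mc T^-$ and the reversed orders gives the relations for $E$.

Lemma \ref{lem pi} shows that $\mc M$ is tame, so every submodule is spanned by states. Since $f\neq0$, Lemma \ref{lem lattice} shows that $\ket{\nu_{\min}}$ generates $\mc M$. It is killed by all $E_i(z)$.
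\end{proof}

\subsection{Non-generic levels}
Call $K$ \emph{resonant} if $v$ is the content of a site $\xi_0=(T,h)$ of color $0$. Explicitly,
\[
K^2=D^lq^{-h},\qquad T=lN,\qquad l,h\in\Z,\quad h\equiv T\pmod 2.
\]
The site $\xi_0$ is then unique. Let $\mc M_r$ be the span of the states with at least $r$ boxes over $\xi_0$, and let $r_0$ be the number of boxes of $\nu_{\min}$ over $\xi_0$.

\begin{thm}\label{thm sub}
If $K$ is not resonant, then $\mc M$ is irreducible. If $K$ is resonant, then the non-zero submodules of $\mc M$ are exactly
\[
\mc M=\mc M_{r_0}\supsetneq\mc M_{r_0+1}\supsetneq\mc M_{r_0+2}\supsetneq\cdots.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem pi}, $e(\nu,\xi)=0$ if and only if $K$ is resonant and $\xi=\xi_0$. Hence the $\mc M_r$ are submodules. They are distinct by Lemma \ref{lem lattice}. A submodule containing $\ket\nu$ contains $\ket{\nu\cup\nu'}$ for every state $\nu'$. It then contains $\ket{\nu'}$, provided that $K$ is not resonant or $\nu'$ has at least as many boxes over $\xi_0$ as $\nu$.
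\end{proof}

For $r\geq r_0$, define $a,b$ by $a-b=(h-h_T)/2$ and $\min(a,b)=r$, and put $L_{a,b}=\mc M_r/\mc M_{r+1}$. These are all the irreducible subquotients of $\mc M$. The basis of $L_{a,b}$ consists of the states with
\begin{equation}\label{typ}
\nu^T_a\geq b\geq\nu^T_{a+1}\qquad(\nu_0^T=\infty).
\end{equation}
In particular, the box $(a+1,b+1)$ of slice $T$ is prohibited. For the irreducible quotient, $r=r_0$, this is the only condition.

\begin{rem}\label{rem 11}
For $m=n=1$ the two colors are adjacent twice, and one takes for $g^\pm_{01}$, $g^\pm_{10}$ the products of the two corresponding linear factors. Besides \eqref{KE}--\eqref{EE}, impose all relations with polynomial coefficients in two currents of each color that hold in $\mc T^\pm$, cf.\ \cite{Ne}. Now all faces are rhombi and $r\le4$. So the proofs of Theorems \ref{thm module}, \ref{thm sub} and of the results of the next section apply unchanged.
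\end{rem}

\section{Characters}\label{sec char}
\subsection{Hook Schur functions}
Let $z_i=z_{i+N}$ count the boxes of color $i$, and let $p=z_0\cdots z_{N-1}$. Define $x_t$ by $x_0=1$, $x_{t+1}=z_tx_t$. We give $\ket\nu$ the degree $\prod_tx_t^{n_t}$. Adding a box of color $i$ multiplies the degree by $z_i$. The character $\chi$ is the sum of the degrees of the basis vectors; it differs from the normalization of \cite{BM3} by a monomial. We take $0<z_i<1$, so that $x_t$ decreases and the series below converge.

An \emph{alphabet} is a family of variables, each with a parity $\pm1$. For letters $x,y$ of parities $s,s'$, put $\Omega(x;y)=(1-ss'xy)^{-ss'}$, and extend $\Omega$ multiplicatively to pairs of alphabets. Let $S_{\lambda/\mu}$ denote the hook Schur functions \cite{BR}. For a letter $x$ of parity $s_t$, the Pieri and branching rules read
\begin{equation}\label{Pieri}
\Omega(x;W)S_\mu(W)=\sum_{\lambda\succ_t\mu}x^{|\lambda|-|\mu|}S_\lambda(W),\qquad
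S_\lambda(W\cup x)=\sum_{\mu:\,\lambda\succ_t\mu}x^{|\lambda|-|\mu|}S_\mu(W).
\end{equation}

Let $W=(y_1,\dots,y_a\,|\,w_1,\dots,w_b)$ have even letters $y_i$ and odd letters $w_j$. By \cite{BR}, $S_\lambda(W)=0$ if $\lambda_{a+1}>b$, and if $\lambda_a\geq b\geq\lambda_{a+1}$, then
\begin{equation}\label{BR}
S_\lambda(W)=\prod_{i,j}(y_i+w_j)\cdot \mathsf s_{(\lambda_1-b,\dots,\lambda_a-b)}(y)\,\mathsf s_{(\lambda'_1-a,\dots,\lambda'_b-a)}(w),
\end{equation}
where $\mathsf s$ denotes ordinary Schur polynomials. Following \cite{B}, set
\[
\int_{a|b}\Phi=\frac1{a!\,b!}\,\mathrm{CT}\ \frac{\prod_{i\ne j}(1-y_i/y_j)\prod_{i\neq j}(1-w_i/w_j)}{\prod_{i,j}(y_i+w_j)(y_i^{-1}+w_j^{-1})}\,\Phi.
\]
The constant term $\mathrm{CT}$ is the average over a torus $|w_1|=\dots=|w_b|<|y_1|=\dots=|y_a|$.

\begin{lem}[cf.\ \cite{B}]\label{lem orth}
For all partitions $\lambda,\mu$, the integral $\int_{a|b}S_\lambda(W)S_\mu(W^{-1})$ is $1$ if $\lambda=\mu$ and $\lambda_a\geq b\geq\lambda_{a+1}$, and is $0$ otherwise.
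\end{lem}
\begin{proof}
If $\lambda_a,\mu_a\geq b$, use the two facts above and the orthonormality of Schur polynomials. Let $\lambda_a<b$. As a function of $y$, $S_\lambda(W)$ is a combination of the $\mathsf s_\eta(y)$ with $\eta\subset\lambda$, so that $\eta_a<b$. The quotient of $S_\mu(W^{-1})$ by the denominator is $(y_1\cdots y_a)^{-b}$ times a symmetric power series in the $y_i^{-1}$. It involves only $\mathsf s_\eta(y^{-1})$ with $\eta_a\geq b$. Thus the average over $y$ vanishes. If $\mu_a<b$, then $\mu'_b<a$, and the average over $w$ vanishes in the same way.
\end{proof}

\subsection{Characters of MacMahon modules}
Give $x_t^{\pm1}$ the parity $s_t$. For $J\subset\Z$ define
\begin{gather*}
\sU_J=\{x_t^{-1}\mid t\in J,\ \sigma_t=1\},\qquad \sD_J=\{x_t\mid t\in J,\ \sigma_t=-1\},\\
Z_J=\prod_{\substack{t,t'\in J,\ t<t'\\ \sigma_t=1,\ \sigma_{t'}=-1}}(1-s_ts_{t'}z_tz_{t+1}\cdots z_{t'-1})^{-s_ts_{t'}}.
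\end{gather*}
Note that the alphabets $\sD_{\leq T}$ and $\sU_{>T}$ are finite.

\begin{thm}\label{thm char}
For every boundary $(\Delta,\alpha,\beta)$, every resonant level, and every irreducible subquotient $L_{a,b}$ of $\mc M$,
\begin{equation}\label{main}
\chi(L_{a,b})=Z_{\leq T}Z_{>T}\int_{a|b}\Omega(\sU_{\leq T};W)\,\Omega(\sD_{>T};W^{-1})\,S_\beta(W\cup\sD_{\leq T})\,S_\alpha(W^{-1}\cup\sU_{>T}),
\end{equation}
where $x_{T+1}<|w_j|<|y_i|<x_T$. The character of the whole module is (cf.\ \cite{Na})
\begin{equation}\label{generic}
\chi(\mc M)=Z_\Z\sum_\eta S_{\alpha/\eta}(\sU_\Z)\,S_{\beta/\eta}(\sD_\Z).
\end{equation}
\end{thm}
\begin{proof}
Let $A_\lambda$ be the sum of $\prod_{t\leq T}x_t^{n_t}$ over the sequences $(\nu^t)_{t\leq T}$ that satisfy \eqref{inter}, equal $\beta$ for $t\ll0$, and end with $\nu^T=\lambda$. Let $B_\lambda$ be the corresponding sum of $\prod_{t>T}x_t^{n_t}$ over the sequences $(\nu^t)_{t\geq T}$. The states with $\nu^T=\lambda$ contribute $A_\lambda B_\lambda$ to the character.

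We compute $A(W)=\sum_\lambda A_\lambda S_\lambda(W)$ slice by slice, starting with $S_\beta(W)$ far to the left. By \eqref{Pieri}, a step with $\sigma_t=1$ multiplies the function by $\Omega(x_t^{-1};W)$. A step with $\sigma_{t'}=-1$ replaces $W$ by $W\cup x_{t'}$, and so produces a factor $\Omega(x_t^{-1};x_{t'})$ for every earlier $t$ with $\sigma_t=1$. Moving the starting point to $-\infty$, we get
\[
A(W)=Z_{\leq T}\,\Omega(\sU_{\leq T};W)\,S_\beta(W\cup\sD_{\leq T}).
\]
In the same way, going from right to left,
\[
B(W)=\sum_\lambda B_\lambda S_\lambda(W)=Z_{>T}\,\Omega(\sD_{>T};W)\,S_\alpha(W\cup\sU_{>T}).
\]
All coefficients are non-negative, so the series $A(W)$ and $B(W^{-1})$ converge absolutely on our torus. By Lemma \ref{lem orth}, $\int_{a|b}A(W)B(W^{-1})$ is the sum of $A_\lambda B_\lambda$ over $\lambda_a\geq b\geq\lambda_{a+1}$. By \eqref{typ}, this proves \eqref{main}.

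For \eqref{generic}, take $W$ infinite and $T$ arbitrary. The coefficient of $S_\alpha(W)$ in $A(W)$ is $A_\alpha=Z_{\leq T}\sum_\eta S_{\alpha/\eta}(\sU_{\leq T})S_{\beta/\eta}(\sD_{\leq T})$. Now let $T\to\infty$.
\end{proof}

For the empty boundary, \eqref{generic} is the product formula of \cite{BM3}. The proof of \eqref{main} does not use $T\equiv0$. So for a box $(a+1,b+1)$ of any slice $T$, the states avoiding it are counted by the sum of the right sides of \eqref{main} over the pairs $(a-j,b-j)$, $0\leq j\leq\min(a,b)$.

If $b=0$, we obtain a block determinant analogous to \cite[Theorem 1]{BFM}. The case $a=0$ follows by transposing all partitions and changing all parities.

\begin{cor}
Let $\ell\geq\max(a,\ell(\alpha),\ell(\beta))$ and let $y$ be an even letter with $x_{T+1}<|y|<x_T$. For $1\leq i,j\leq\ell$ and $1\leq k\leq\ell-a$, put
\begin{gather*}
M_{ij}=\mathrm{CT}\ \Omega(\sU_{\leq T};y)\,\Omega(\sD_{>T};y^{-1})\,S_{(\beta_i-i+a)}(y\cup\sD_{\leq T})\,S_{(\alpha_j-j+a)}(y^{-1}\cup\sU_{>T}),\\
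P_{ik}=S_{(\beta_i-i+a+k)}(\sD_{\leq T}),\qquad Q_{kj}=S_{(\alpha_j-j+a+k)}(\sU_{>T}),
\end{gather*}
where $S_{(l)}=0$ for $l<0$. Then
\[
\chi(L_{a,0})=(-1)^{\ell-a}Z_{\leq T}Z_{>T}\det\begin{pmatrix}M&P\\Q&0\end{pmatrix}.
\]
\end{cor}
\begin{proof}
We have
\[
\prod_{i<j}(y_i-y_j)\,S_\beta(W\cup\sD_{\leq T})=\det\Big(\big(S_{(\beta_i-i+a)}(y_j\cup\sD_{\leq T})\big)_{i\leq\ell,\,j\leq a}\ \Big|\ P\Big).
\]
Indeed, both sides are skew-symmetric in $y$, and by the Jacobi--Trudi formula the coefficient of $\prod_jy_j^{\eta_j+a-j}$ on either side is $S_{\beta/\eta}(\sD_{\leq T})$. Substitute this and its analog for $\alpha$ in \eqref{main}. Expand both determinants along the first $a$ columns and integrate by the Cauchy--Binet formula. Up to the sign $(-1)^{\ell-a}$, the result is the Laplace expansion of the block determinant along its last $\ell-a$ rows and columns.
\end{proof}

\section{Fock modules}\label{sec Fock}
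\subsection{Fock modules as quotients}
Let $\Delta=\emptyset$ and $K=q$, so that $\xi_0=(0,-2)$. For $r\geq0$ take $\beta=(1^r)$, $\alpha=\emptyset$, and for $r<0$ take $\beta=\emptyset$, $\alpha=(1^{-r})$. Denote the irreducible quotient $L_{0,1}$ by $\mc F_r$.

If $r=0$, or if $r>0$ and $s_1=-1$, the smallest state has slices $(1^r)$ for $t\leq0$ and $\emptyset$ for $t>0$. By \eqref{Pt}, the components of its weight that may differ from $1$ are
\[
\phi_0(z)=q^{r+1}\frac{1-q^{-2}u/z}{1-q^{2r}u/z},\qquad \phi_1(z)=q^{-r}\frac{1-q^{2r-1}d_1^{-1}u/z}{1-q^{-1}d_1^{-1}u/z}.
\]
Thus $\mc F_r$ is the module $\mc F_{(r+1)\Lambda_0-r\Lambda_1}(u)$ of \cite{BM3}. Likewise, if $s_0=-1$, then $\mc F_{-r}=\mc F_{(r+1)\Lambda_0-r\Lambda_{-1}}(u)$. All other Fock modules of \cite{BM3} are obtained from these by shifts of colors and by the isomorphism which changes $(\s,q,F_i)$ to $(-\s,q^{-1},-F_i)$.

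Let $(p)_\infty=\prod_{l\geq1}(1-p^l)$. Define $\gamma_k$ by $\sum_k\gamma_kx^k=\prod_{l\geq1}(1+xp^l)(1+x^{-1}p^l)$. For $s=\pm1$ and $p<|x|<1$,
\begin{equation}\label{theta}
\prod_{l\geq1}(1+sxp^{l-1})^s(1+sx^{-1}p^l)^s=\frac1{(p)_\infty}\sum_{k\in\Z}x^kp^{(sk^2-k)/2}\gamma_k^{(1-s)/2}.
\end{equation}
For $s=1$ this is the Jacobi triple product. It implies $\gamma_k+\gamma_{k+1}=p^{k(k+1)/2}/(p)_\infty$, and hence $(p)_\infty\gamma_k=\sum_{l\geq0}(-1)^lp^{(k+l)(k+l+1)/2}$. For $s=-1$, the left side has the classical expansion $(p)_\infty^{-2}\sum_{l\in\Z}(-1)^lp^{l(l+1)/2}/(1-xp^l)$. This gives the coefficients with $k\geq0$, and the symmetry $x\mapsto p/x$ gives the rest.

By Theorem \ref{thm char}, $\chi(\mc F_r)=\mathrm{CT}\ w^r\prod_{t\leq0}(1+s_tw/x_t)^{s_t}\prod_{t>0}(1+s_tx_t/w)^{s_t}$. Applying \eqref{theta}, we get
\begin{equation}\label{Fock char}
\chi(\mc F_r)=\frac1{(p)_\infty^N}\sum_{k_1+\dots+k_N=r}\ \prod_{i=1}^Nx_i^{k_i}p^{(s_ik_i^2-k_i)/2}\prod_{i:\,s_i=-1}\gamma_{k_i}.
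\end{equation}
On the vectors counted by the term $k=(k_1,\dots,k_N)$, the element $K_i$ acts by $q^{\delta_{i,0}+s_ik_i-s_{i+1}k_{i+1}}$.

\subsection{Level one modules of $U_q\slh_{m|n}$}
From now on $m\neq n$ and $N\geq4$. In this subsection the parity is standard: $s_j=1$ for $1\leq j\leq m$. Write $[l]=(q^l-q^{-l})/(q-q^{-1})$.

Let $\mc H$ be the Fock space at $c=q$ of the Drinfeld generators $h_{i,l}$ of $U_q\slh_{m|n}$, $1\leq i<N$, $l\neq0$. It is irreducible, since $\det([lA_{ij}])_{1\le i,j<N}=\pm[l]^{N-2}[l(m-n)]\neq0$. Let $\mc G$ be the Fock space of fermions $\psi^\pm_{j,l}$, $m<j\leq N$, $l\in\Z\setminus\{0\}$. Their only non-zero anticommutators are $\{\psi^+_{j,l},\psi^-_{j,-l}\}=1$, and the modes with $l>0$ kill the vacuum. The mode $\psi^\pm_{j,l}$ has $j$-th charge $\pm1$. For $k\in\Z^N$, let $\mc G_k\subset\mc G$ be the subspace of charges $k_{m+1},\dots,k_N$. Put
\[
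\Psi_j^+(z)=\sum_{l\neq0}[l]\psi^+_{j,l}z^{-l},\quad \Psi_j^-(z)=\sum_{l\ne0}\psi^-_{j,l}z^{-l}\quad(j>m),\qquad \Psi^\pm_j(z)=1\quad(j\leq m).
\]

By \cite{KSU} and \cite[Theorem 3.3]{BM1}, the space
\[
\mc B_r=\bigoplus_{k_1+\dots+k_N=r}\mc H\otimes e^k\otimes\mc G_k
\]
is a $U_q\slh_{m|n}$-module with $c=q$. On the summand $k$, the $i$-th Cartan generator, $1\le i<N$, acts by $q^{s_ik_i-s_{i+1}k_{i+1}}$. Up to a non-zero constant on each summand, the Drinfeld currents act by
\begin{equation}\label{bos}
z^{A_{ii}/2\pm(s_ik_i-s_{i+1}k_{i+1})}\ \Gamma_i^\pm(z)\otimes\mathsf e_i^{\pm1}\otimes\Psi_i^\pm(z)\Psi_{i+1}^\mp(z).
\end{equation}
Here $\Gamma_i^\pm(z)$ is a normally ordered exponential in the $h_{i,l}$, and $\mathsf e_i$ raises $k_i$ and lowers $k_{i+1}$ by one.

To obtain this form for all $r$, and also for $mn=0$, take the module $\mc F_{\Lambda_0}$ of \cite{BM1} for $\gl_{m+1|n+1}$ and omit the two end nodes of the finite Dynkin diagram. Fix the two extra lattice coordinates to be $-r$ and $0$, and put the unused oscillators in the vacuum state. Our $\psi_j^+,\psi_j^-$ are the modes of the currents $C^-_{j-1},C^+_{j-1}$ of \cite{BM1}. The zero modes can be dropped because $C^-$ enters only through its $q$-derivative.

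Give $e^k$ the degree $\prod_ix_i^{k_i}p^{(s_ik_i^2-k_i)/2}$, and give $h_{i,l}$, $\psi^\pm_{j,l}$ the degree $p^{-l}$. By \eqref{bos}, $\mc B_r$ is a graded module. By \eqref{Fock char}, $\chi(\mc B_r)=(p)_\infty\chi(\mc F_r)$.

\begin{lem}\label{lem B}
The module $\mc B_r$ has no non-zero proper graded submodules.
\end{lem}
\begin{proof}
Since $\mc H$ is irreducible, a non-zero graded submodule has the form $\bigoplus\mc H\otimes e^k\otimes\mc G'_k$. The currents with $i<m$ show that $\mc G'_k$ depends only on $k_{m+1},\dots,k_N$. So the submodule is determined by $\mc G'=\sum_k\mc G_k'$, a subspace of $\mc G$ graded by the charges. Taking the vacuum matrix element of $\Gamma_i^\pm$, we see that $\mc G'$ is stable under the coefficients of all $\Psi_i^\pm(z)\Psi^\mp_{i+1}(z)$. If $n=0$, we are done.

Let $m,n\geq1$. The case $i=m$ shows that $\mc G'$ is stable under all $\psi^\pm_{m+1,l}$. The commutator of $\psi_{j,l}^\mp$ with $\Psi_j^\pm\Psi^\mp_{j+1}$ is $\Psi^\mp_{j+1}$ times a non-zero monomial in $z$. By induction, $\mc G'$ is stable under all fermions, so $\mc G'=\mc G$.

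Let $m=0$. Put $N_{j,a}={:}\psi^+_{j,a}\psi^-_{j,-a}{:}$. For $j=1,3$, take the commutator of the coefficient of $z^{-l}$ in $\Psi_j^+\Psi_2^-$ with the coefficient of $z^l$ in $\Psi_2^+\Psi_j^-$. Up to an additive constant, it equals
\[
\sum_a[a][a-l]N_{j,a}-\sum_a[a][a+l]N_{2,a}.
\]
So $\mc G'$ is stable under $\sum_a[a][a-l](N_{1,a}-N_{3,a})$. Combining $l=0$, $l=1$ and the charges, we find that it is stable under the diagonal operator
\[
\Theta=\sum_aq^{2a}(N_{1,a}-N_{3,a}).
\]
The monomials $\psi^\pm_{1,a}\psi^\mp_{2,b}$ in one coefficient of $\Psi_1^\pm\Psi_2^\mp$ shift the eigenvalue of $\Theta$ by $\pm q^{\pm2a}$. These numbers are distinct because $q$ is not a root of unity. Hence each of these monomials preserves $\mc G'$. Commutators with $\Psi_j^\pm\Psi_{j+1}^\mp$ give all $\psi^\pm_{1,a}\psi^\mp_{j,b}$ with $j>1$. These in turn generate all $\psi^+_{i,a}\psi^-_{j,-b}$ with $(i,a)\neq(j,b)$, and all $N_{i,a}-N_{j,b}$ up to constants. The latter operators separate the monomial basis of $\mc G$, and the former connect any two monomials of total charge $r$. So $\mc G'$ contains all such monomials.
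\end{proof}

\subsection{Comparison of characters}
Let $\s$ be arbitrary again. The horizontal $U_q\slh_\s$ is generated by the $K_i^{\pm1}$ and the constant terms of the $E_i(z)$, $F_i(z)$. The horizontal $U_q\glh_{m|n}$ is the image of the vertical one under the Miki automorphism, see \cite[Section 2.2]{BM1} and \cite[Theorem 5.9]{BM2}. It is generated by the horizontal $U_q\slh_\s$ and a Heisenberg algebra commuting with it. The Heisenberg generators $a_l$, $l\neq0$, have degree $p^{-l}$, and $[a_l,a_{-l}]$ acts by a non-zero multiple of $K^l-K^{-l}$.

\begin{thm}\label{thm Fock}
Let $m\neq n$ and $m+n\geq4$. Let $\mc F$ be any Fock module of \cite{BM3}, or any $\mc F_r$, in any parity. Let $L$ be the irreducible highest weight $U_q\slh_\s$-module whose highest weight vector has the same degree and the same eigenvalues of the $K_i$ as that of $\mc F$. Then $\chi(\mc F)=\chi(L)/(p)_\infty$, and $\mc F$ is irreducible over the horizontal $U_q\glh_{m|n}$.
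\end{thm}
\begin{proof}
It is enough to prove the character identity for $\mc F_r$. We use two results of Yamane \cite[Theorem 8.5.1, Proposition 8.2.1]{Y}, as stated in \cite[Section 3]{BM2}. First, the Drinfeld and Chevalley presentations define isomorphic graded algebras. Second, for $1\leq i<N$ there is an isomorphism between the algebras for two parities that differ by the transposition $(i,i+1)$, and it acts on degrees and on the Cartan generators by this transposition.

Pull $\mc B_r$ back to the parity $\s$ along such isomorphisms. This permutes the pairs $(s_i,k_i)$ and keeps the powers of $p$. By \eqref{Fock char}, the resulting $U_q\slh_\s$-module has character $(p)_\infty\chi(\mc F_r)$, and in each degree the $K_i$ act as they do on $\mc F_r$. This character is the degree of $\nu_{\min}$ times a power series in the $z_i$ with constant term $1$. So the vector of that degree is singular. By Lemma \ref{lem B}, the module is $L$, which proves the identity.

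The highest weight vector of $\mc F$ generates a highest weight $U_q\glh_{m|n}$-submodule. Since $K=q^{\pm1}$, its irreducible quotient is $L\otimes\C[a_{-1},a_{-2},\dots]$. This quotient has character $\chi(\mc F)$, and therefore coincides with $\mc F$.
\end{proof}

\end{document}
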